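\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{property}[lemma]{Property}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Fou}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
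\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ctp}{\widehat\otimes}

\begin{document}

\title[The range of Kloosterman integrals]{The range of Kloosterman integrals and an explicit smooth transfer\\ (the Archimedean case)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Gourevitch proved that Schwartz functions on $\GL_n(\R)$ and on the space of non-degenerate Hermitian matrices have the same Kloosterman integrals. We determine these integrals. A function on the torus is the Kloosterman integral of a Schwartz function on the space of all matrices, real or Hermitian, if and only if it and its Jacquet transform are rapidly decreasing in the $L^2$ sense. One more decay condition singles out the non-degenerate matrices. A preimage is given by an integral formula, so the transfer is realized by an explicit continuous linear operator.

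We also settle the transfer problem for compactly supported functions. The answer is positive from Hermitian matrices to $\GL_n(\R)$, and negative in the opposite direction for every $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be $\C$ or $\R\oplus\R$, with its non-trivial involution $z\mapsto\bar z$. Let $H=H^n(D)$ be the space of Hermitian $n\times n$ matrices over $D$, and $S=S^n(D)$ the subset of invertible ones. For $D=\R\oplus\R$ these are $\gl_n(\R)$ and $\GL_n(\R)$. The group $G=\GL_n(D)$ acts on $H$ by $x\cdot h=\bar h^txh$. Write $N<G$ for the upper unitriangular subgroup, $A\subset S$ for the real diagonal matrices in $S$, and $\Delta_i$ for the upper left $i\times i$ minor.

Fix a non-trivial unitary character $\psi$ of $\R$. Put $\psi_D(z)=\psi(z+\bar z)$ and $\chi(u)=\psi_D(\sum u_{i,i+1})$ for $u\in N$. We give $\R$ and $D$ the measures that are self-dual for $\psi$ and $\psi_D$, and we give $A$, $N$, $H$ the product measures in the matrix entries. Put $\eps_\C(t)=t$, $\eps_{\R\oplus\R}(t)=|t|$ and $\sigma_D(a)=\prod_{i<n}\eps_D(\Delta_i(a))$. The normalized Kloosterman integral of $f\in\Sc(H)$ is
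$$\Omega_Df(a):=\sigma_D(a)\int_Nf(a\cdot u)\chi(u)\,du,\qquad a\in A.$$
The transfer factor is built into $\sigma_D$, so $\Phi$ and $\Psi$ \emph{match} if $\Omega_{\R\oplus\R}\Phi=\Omega_\C\Psi$.

The main theorem of Aizenbud and Gourevitch \cite{AG13} states that every Schwartz function on $\GL_n(\R)$ matches one on $S^n(\C)$ and conversely. They prove the same for $H$. Their proof does not identify the common space of integrals, and it does not provide a linear transfer or one that preserves compact supports. We take up these three questions.

The \emph{Jacquet transform} of a function on $A$ is
$$JF(a):=\int\!\cdots\!\int F(p)\,\psi\Big(-\sum_{i=1}^na_{n+1-i}p_i+\sum_{i=1}^{n-1}\frac1{a_{n-i}p_i}\Big)\,dp_n\cdots dp_1.$$
It is a composition of $n$ one-variable Fourier transforms and $n-1$ multiplications by functions of modulus one, and we regard it as a unitary operator on $L^2(A)$. Call $F$ \emph{rapidly decreasing} if $\Delta_i^kF\in L^2(A)$ for all $1\le i\le n$ and $k\ge0$. Define
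\begin{align*}
\cK_H&:=\{F\in L^2(A)\mid F\text{ and }JF\text{ are rapidly decreasing}\},\\
\cK_S&:=\{F\in\cK_H\mid \Delta_n^{-k}F\in L^2(A)\text{ for all }k\ge0\}.
\end{align*}
These are Fr\'echet spaces for the $L^2$ norms that occur in their definitions. They do not depend on $D$.

\begin{introthm}\label{A}
For both algebras $D$ and every $n$,
$$\Omega_D(\Sc(H))=\cK_H\qquad\text{and}\qquad\Omega_D(\Sc(S))=\cK_S.$$
\end{introthm}

No smoothness of $F$ is assumed, and nothing is assumed about its asymptotics near the non-regular orbits. The theorem of \cite{AG13} follows at once, and is not used in the proof.

We also give a formula for a preimage. Let $B$ be the lower triangular subgroup of $\GL_{n-1}(D)\subset G$, and let $b_j\in D^{j-1}\times D^\times$ be the $j$-th row of $b\in B$. Fix $\varphi(b)=\prod_j\varphi_j(b_j)$ with $\varphi_j\in C_c^\infty(D^{j-1}\times D^\times)$ and $\varphi(1)=1$. Put
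\begin{equation}\label{eq:L}
\xi_F(a\cdot u):=\overline{\chi(u)}\,\frac{F(a)}{\sigma_D(a)},\qquad
L_DF(x):=\int_B\varphi(b)\,\xi_F(x\cdot b^{-1})\prod_{i\ge j}db_{ij}.
\end{equation}
The integral converges absolutely for $F\in C_c(A)$. We will see that $L_D$ is a multiple of an isometry into $L^2(H)$, so it extends to all of $L^2(A)$.

\begin{introthm}\label{B}
Let $X$ stand for $H$ or $S$.
\begin{enumerate}
\item[(i)] $L_D$ maps $\cK_X$ continuously to $\Sc(X(D))$, and $\Omega_DL_DF=F$. Hence $L_\C\Omega_{\R\oplus\R}$ and $L_{\R\oplus\R}\Omega_\C$ are continuous linear transfers in the two directions.
\item[(ii)] There is an isomorphism of Fr\'echet spaces $T:\Sc(X(\R\oplus\R))\to\Sc(X(\C))$ such that every $\Phi$ matches $T\Phi$.
\end{enumerate}
\end{introthm}

Say that a function on $A$ has \emph{bounded support} if $\Delta_1,\dots,\Delta_n$ and $\Delta_n^{-1}$ are bounded on its support.

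\begin{introthm}\label{C}$ $
\begin{enumerate}
\item[(i)] The Kloosterman integrals of the functions in $C_c^\infty(\GL_n(\R))$ are exactly the $F\in L^2(A)$ of bounded support for which $JF$ is rapidly decreasing.
\item[(ii)] Every $\Psi\in C_c^\infty(S^n(\C))$ matches some $\Phi\in C_c^\infty(\GL_n(\R))$.
\item[(iii)] For every $n\ge2$ there is a $\Phi\in C_c^\infty(\GL_n(\R))$ that matches no $\Psi\in C_c^\infty(S^n(\C))$.
\end{enumerate}
\end{introthm}

We do not describe $\Omega_\C(C_c^\infty(S^n(\C)))$, which by (ii) and (iii) is a proper subspace of the space in (i) when $n\geq2$. We also do not claim that the transfer in (ii) is linear.

Over non-Archimedean fields the transfer is due to Jacquet \cite{Jac03}, who introduced $J$ and proved the inversion formula. He treated $\GL_2(\R)$ directly in \cite{Jac05}. The idea of imposing conditions on $F$ and $JF$ together goes back to his proof of the fundamental lemma \cite{Jac04}. Sakellaridis \cite{Sak} views $J$ as a Hankel transform and asks for characterizations of spaces of orbital integrals of this kind. Square integrability of Kloosterman integrals is part of the local trace formulas of Beuzart-Plessis \cite{BP}. Unitary Hankel transforms on $L^2$ of a $p$-adic torus were recently used by Mao and Wan \cite{MW}.

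\subsection{A sketch of the proof}
Fourier analysis along the columns of $N$ identifies $L^2(H)$ with $L^2(B)\otimes L^2(A)$, in such a way that $\Omega$ becomes evaluation at $1\in B$. This is the Kirillov model; compare \cite{GK,LM}. Given $F\in\cK_H$ we form $g=v\otimes F$ with $v\in C_c^\infty(B)$, and we have to show that $g$ is a Schwartz function.

The hypotheses say that all powers of $\det(x)$ and of $\det(\partial)$ send $g$ into $L^2$. Our Key Lemma deduces, from the Capelli identity and a convexity argument, that the centre of the enveloping algebra does so too. An algebraic lemma then shows that $g$ is a smooth vector for $G$. The same kind of lemma is used by Jacquet \cite{Jac10} and Kemarsky \cite{Kem} for Kirillov models of irreducible representations. Finally, a smooth vector that decays in the single coordinate $x_{11}$ decays in all directions. This yields the decay of $g$ and of its Fourier transform.

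Theorem \ref{C} rests on a geometric fact: in $\GL_n(\R)$, the relevant orbits with bounded invariants all meet one compact set. For Hermitian matrices this already fails on the positive definite cone.

\subsection{Contents of the paper}
In \S\ref{SecPrel} we collect the results that we quote. In \S\ref{SecMain} we state the main ingredients and deduce Theorems \ref{A} and \ref{B}. The ingredients are proved in \S\ref{SecKir} and \S\ref{SecKey}. Theorem \ref{C} is proved in \S\ref{SecCpt}. Appendix \ref{App} contains two elementary inequalities.

\section{Preliminaries}\label{SecPrel}

\subsection{General notation}
We drop $D$ from the notation when it is fixed. The case $n=1$ is trivial, so we assume $n\geq 2$ except at the start of inductions.
\begin{itemize}
\item $\cU(\g)$ is the complexified enveloping algebra of $G$, and $\cZ(\g)$ is its centre.
\item $\nu(h):=\det h\cdot\overline{\det h}\in\R^\times$, so that $\det(x\cdot h)=\nu(h)\det x$.
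\item $\pi$ is the unitary representation $\pi(h)f(x)=|\nu(h)|^{n/2}f(x\cdot h)$ of $G$ on $L^2(H)$.
\item $\|\cdot\|$ is an $L^2$ norm, and $w_m$ is the $m\times m$ antidiagonal permutation matrix.
\end{itemize}

\subsection{Schwartz functions on Nash manifolds}
The following facts are stated in \cite[\S2.2 and Appendix A]{AG13}; see also \cite{AG08}.

\begin{property}\label{Nash}
Let $M$ be a Nash manifold.
\begin{enumerate}
\item[(i)] For an open semi-algebraic $U\subset M$, the space $\Sc(U)$ consists of the $f\in\Sc(M)$ that vanish to infinite order outside $U$.
\item[(ii)] For a finite open semi-algebraic cover $M=\bigcup U_i$ there is a smooth partition of unity $\lambda_i$ with $\lambda_i\Sc(M)\subset\Sc(U_i)$. There is such a cover with every $U_i$ Nash diffeomorphic to a Euclidean space.
\item[(iii)] Integration along the fibres of a surjective Nash submersion $M\to M'$ maps $\Sc(M)$ onto $\Sc(M')$.
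\end{enumerate}
\end{property}

A point of $H$ is \emph{relevant} if $\chi$ is trivial on its stabilizer in $N$. Since $\Omega$ factors through the $\chi$-twisted $\n$-coinvariants, the corollary on unipotent groups in \cite[\S2.2]{AG13} gives the following. We use it only in \S\ref{SecCpt}.

\begin{thm}\label{Irrel}
Let $M\subset H$ be Zariski open and $Z\subset M$ Zariski closed, both $N$-invariant. If $Z$ has no relevant points then $\Omega(\Sc(M))=\Omega(\Sc(M-Z))$.
\end{thm}

\subsection{Smooth vectors}\label{SubSmooth}
Let $\cE$ be a unitary representation of a real reductive group, and let $\cE_0$ be a dense invariant subspace consisting of smooth vectors. We use three standard facts \cite{Pou,NS}.
\begin{itemize}
\item $\cE_0$ is dense in the Fr\'echet space of smooth vectors.
\item A vector $g$ is smooth if and only if, for every $T$ in the enveloping algebra, $f\mapsto\langle g,Tf\rangle$ is bounded on $\cE_0$ for the Hilbert norm.
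\item $\cE$ is a direct integral $\int\cE_\lambda\,d\mu(\lambda)$ over infinitesimal characters. The centre of the enveloping algebra acts on smooth vectors fibrewise through $\lambda$, and bounded functions of $\lambda$ commute with the group.
\end{itemize}

Let $\cV$ be the space of smooth vectors of $\pi$. Its elements are smooth functions on $S$, because the $G$-orbits in $S$ are open. Let
$$\cR:=\{g\in\cV\mid |x|^k\pi(T)g\in L^2(H)\text{ for all }k\geq 0,\ T\in\cU(\g)\}.$$
This is a Fr\'echet space on which $G$ acts smoothly and with polynomial growth.

\subsection{Fourier transform}
Put $\Fou f(y)=\int_Hf(x)\psi(-\tr(xw_nyw_n))\,dx$. This operator is unitary and satisfies $\Fou\pi(h)=\pi(w_n\bar h^{-t}w_n)\Fou$, so it preserves $\cV$. A superscript $\bar\psi$ means that $\psi$ is replaced by $\bar\psi$. We have $\Fou^{\bar\psi}=\Fou^{-1}$ and $J^{\bar\psi}=J^{-1}$.

\begin{thm}[Inversion formula, {\cite{Jac03}, \cite[\S3.2.2 and \S4]{AG13}}]\label{Inv}
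There is a constant $c\neq0$ such that $\Omega^{\bar\psi}\Fou f=c\,J\Omega f$ for all $f\in\Sc(H)$, the right side being a convergent iterated integral.
\end{thm}

The next lemma is a counterpart on the torus of an inequality of Stein \cite{Ste}.

\begin{lemma}\label{Hardy}
For $F\in L^2(A)$ we have $\||\Delta_n|^{-1/4}F\|\le C\||\Delta_n|^{1/4}JF\|$.
\end{lemma}
\begin{proof}
Pitt's inequality on $\R$ says that $\||t|^{-1/4}\hat u\|\le C\||t|^{1/4}u\|$; see \cite{Bec}. Apply it to each of the $n$ Fourier transforms that make up $J^{-1}$. The weight $|\Delta_n|$ is the product of the absolute values of the variables, and the multipliers have modulus one.
\end{proof}

\section{Proof of the main result}\label{SecMain}

\subsection{Notation}
For $0\le j\le n-1$ let $B_j$ be the lower triangular subgroup of $\GL_j(D)$, embedded in the upper left corner of $G$. Thus $B=B_{n-1}$. We write $\bb$ for its Lie algebra.
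\begin{itemize}
\item For a row $\zeta\in D^{j-1}\times D^\times$, let $\kappa_j(\zeta)\in B_j$ be the identity matrix with its $j$-th row replaced by $\zeta$. Every $b\in B_j$ is uniquely $b'\kappa_j(\zeta)$, where $b'\in B_{j-1}$ and $\zeta$ is the $j$-th row of $b$.
\item The recursion $db=|\nu(b)|^{-1}db'\,d\zeta$ defines a right Haar measure on $B_j$.
\item For a column $r\in D^j$, let $u_j(r)\in N$ have $r$ above the diagonal in column $j+1$ and zeros elsewhere off the diagonal. If $b\in B_j$ has $j$-th row $\zeta$ then
\begin{equation}\label{eq:comm}
b\,u_j(r)=u_j(br)\,b,\qquad\chi(u_j(br))=\psi_D(\zeta r).
\end{equation}
\item We call $v\in C_c^\infty(B)$ a \emph{product} if $v(b)=\prod_jv_j(b_j)$ with $v_j\in C_c^\infty(D^{j-1}\times D^\times)$.
\item $Y_i:=\Fou^{-1}\Delta_i\Fou$. Up to non-zero constants, $Y_1=\partial/\partial x_{nn}$ and $Y_n=\det(\partial/\partial x_{ij})$.
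\end{itemize}

\subsection{Main ingredients}

\subsubsection{The Kirillov model}

\begin{prop}[Parseval formula]\label{Pars}
There is a unitary operator $W$ from $L^2(H)$ onto $L^2(B,L^2(A))$ such that $Wf(b)=\Omega(\pi(b)f)$ for $f\in\Sc(H)$. It intertwines $\pi|_B$ with right translation.
\end{prop}
For proof see \S\ref{SubPars}.

\begin{cor}\label{Ext}
$\Omega$ maps $\Sc(H)$ into $L^2(A)$ and extends to a continuous map $\cV\to L^2(A)$. For $f\in\cV$, $b\in B$ and $u\in N$ we have
$$Wf(b)=\Omega(\pi(b)f),\qquad\Omega(\pi(u)f)=\overline{\chi(u)}\,\Omega f,\qquad\Omega^{\bar\psi}\Fou f=c\,J\Omega f.$$
\end{cor}
\begin{proof}
For $f\in\cV$, the Sobolev lemma on $B$ shows that $Wf$ is a smooth $L^2(A)$-valued function and that $f\mapsto Wf(1)$ is continuous. This is the extension. The identities hold on $\Sc(H)$, which is dense in $\cV$.
\end{proof}

For $v\in C_c^\infty(B)$ and $F\in L^2(A)$ define
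$$L_vF:=W^{-1}(v\otimes F).$$
Then $\|L_vF\|=\|v\|\|F\|$. If $L_vF\in\cV$ then $\Omega L_vF=v(1)F$.

In the coordinates $x=a\cdot u$ we have $dx=\sigma_D(a)^2da\,du$. Hence $\langle F,\Omega f\rangle=\langle\xi_F,f\rangle$ for $F\in C_c(A)$ and $f\in\Sc(H)$, and so
$$L_vF=\int_Bv(b)\,\pi(b^{-1})\xi_F\,db.$$
The factor $|\nu(b)|^{-n/2}$ and the density of $db$ are products of powers of the $|b_{jj}\bar b_{jj}|$. Therefore the operator $L_D$ of \eqref{eq:L} equals $L_v$ for a product $v$ with $v(1)=1$.

\begin{prop}\label{Proj}
If $v$ is a product then $L_v\Omega$ maps $\cR$ into $\cR$.
\end{prop}
For proof see \S\ref{SubProj}.

\begin{prop}\label{Reg}
Let $F\in L^2(A)$. Suppose that, for all $v\in C_c^\infty(B)$ and $z\in\cZ(\g)$, the distribution $\pi(z)L_vF$ on $S$ lies in $L^2$. Then $L_vF\in\cV$ for all $v$.
\end{prop}
For proof see \S\ref{SubReg}.

\subsubsection{Decay of smooth vectors}

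\begin{lemma}\label{Decay}
If $g\in\cV$ and $\Delta_1^kg\in L^2(H)$ for all $k$, then $g\in\cR$.
\end{lemma}
For proof see Appendix \ref{AppDecay}.

\subsubsection{Key Lemma}

\begin{lemma}[Key Lemma]\label{Key}
Let $g\in L^2(H)$. Suppose that $|\Delta_n|^{-1/4}g$, $\Delta_n^kg$ and $Y_n^kg$ lie in $L^2(H)$ for all $k\geq 0$. Then for every $z\in\cZ(\g)$ the distribution $\pi(z)g$ on $S$ lies in $L^2$.
\end{lemma}
For proof see \S\ref{SecKey}.

\subsection{Proof of the main result}

\begin{lemma}\label{Half}
Let $F\in\cK_H$ and $v\in C_c^\infty(B)$. Then $L_vF\in\cV$ and $\Fou L_vF\in\cR$.
\end{lemma}
\begin{proof}
Put $g=L_vF$. The operator $W$ turns multiplication by a function of $\det x$ into multiplication by the same function of $\nu(b)\Delta_n(a)$. Hence
\begin{equation}\label{eq:det}
|\Delta_n|^sL_vF=L_{|\nu|^sv}(|\Delta_n|^sF)\qquad\text{whenever }|\Delta_n|^sF\in L^2(A).
\end{equation}
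This applies to all $s\ge0$, and by Lemma \ref{Hardy} to $s=-1/4$.

For $b\in B$ we have $\pi(b)Y_1=Y_1\pi(b)$ and $\pi(b)Y_n=\nu(b)^{-1}Y_n\pi(b)$. Put $\nu_1=1$ and $\nu_n=\nu^{-1}$. For $i\in\{1,n\}$ and $f\in\Sc(H)$, the inversion formula gives
$$W(Y_i^kf)(b)=\nu_i(b)^k\,J^{-1}\Delta_i^kJ\,Wf(b).$$
The operator $J^{-1}\Delta_i^kJ$ is self-adjoint and $F$ lies in its domain. So
$$\langle g,Y_i^kf\rangle=\langle\nu_i^kv\otimes J^{-1}\Delta_i^kJF,\,Wf\rangle,$$
which is bounded by a multiple of $\|f\|$. Thus $Y_1^kg$ and $Y_n^kg$ lie in $L^2(H)$.

The Key Lemma now applies to $L_vF$ for every $v$, and Proposition \ref{Reg} gives $g\in\cV$. Then $\Fou g\in\cV$ and $\Delta_1^k\Fou g=\Fou Y_1^kg\in L^2(H)$. By Lemma \ref{Decay}, $\Fou g\in\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and of Theorem \ref{B}(i)]
Let $f\in\Sc(H)$. Then $\Delta_i^k\Omega f=\Omega(\Delta_i^kf)$ lies in $L^2(A)$ by Corollary \ref{Ext}. The same holds for $\Omega^{\bar\psi}\Fou f=cJ\Omega f$. So $\Omega f\in\cK_H$. If $f\in\Sc(S)$ then $\Delta_n^{-k}f\in\Sc(S)$, so $\Omega f\in\cK_S$.

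Conversely, let $F\in\cK_H$, and let $v$ be a product with $v(1)=1$. Since $J^{\bar\psi}=J^{-1}$, the function $JF$ lies in $\cK_H^{\bar\psi}$. By Lemma \ref{Half} for $\bar\psi$,
$$g':=\Fou^{\bar\psi}L_v^{\bar\psi}JF\in\cR.$$
By Corollary \ref{Ext} for $\bar\psi$, the function $\Omega g'$ is a non-zero multiple of $J^{\bar\psi}JF=F$. Proposition \ref{Proj} therefore gives $L_vF\in\cR$. By Lemma \ref{Half}, also $\Fou L_vF\in\cR$. A function that stays in $L^2$ under multiplication by all polynomials, and whose Fourier transform does too, is a Schwartz function. Hence $L_vF\in\Sc(H)$, and $\Omega L_vF=F$.

If $F\in\cK_S$, then \eqref{eq:det} shows that $\Delta_n^{-k}L_vF\in L^2(H)$ for all $k$. So the $L^2$ norm of $L_vF$ on a ball of radius $\delta$ around a singular matrix is $O(\delta^k)$ for all $k$. Hence $L_vF$ vanishes to infinite order outside $S$, that is, $L_vF\in\Sc(S)$.

In both cases $L_v$ is continuous by the closed graph theorem.
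\end{proof}

The proof used the decay of $F$ and $JF$ only with respect to $\Delta_1$ and $\Delta_n$. So the conditions for $1<i<n$ in the definition of $\cK_H$ follow from the others.

\begin{proof}[Proof of Theorem \ref{B}(ii)]
By (i), $\Sc(X(D))=L_D(\cK_X)\oplus E$ topologically, where $E=\Ker\Omega_D$, and $\Omega_D$ identifies the first summand with $\cK_X$. So it suffices to show that $E$ is isomorphic to the space $s$ of rapidly decreasing sequences, for both $D$. We use Pe{\l}czy\'nski's decomposition method.

By Property \ref{Nash}(ii), $\Sc(X(D))$ is a direct summand of a finite sum of copies of $\Sc(\R^{n^2})\cong s$. Hence $E\oplus E'\cong s$ for some $E'$. It follows that $s\cong s\ctp s\cong(s\ctp E)\oplus(s\ctp E')$. Since $s\ctp E\cong E\oplus(s\ctp E)$, we get $s\cong E\oplus s$.

Next choose an embedded circle $\Gamma\subset A$ and a continuous linear extension map $e$ from $C^\infty(\Gamma)\cong s$ to the smooth functions supported in a fixed compact subset of $A$. Choose $\phi\in C_c^\infty(N)$ with $\phi(1)=1$ and $\int\phi\chi=0$. Sending $F$ to the function $a\cdot u\mapsto e(F)(a)\phi(u)$ embeds $C^\infty(\Gamma)$ in $E$, and restriction to $\Gamma$ is a left inverse. Thus $E$ has a summand $s\cong s\oplus s$, and $E\cong E\oplus s\cong s$.
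\end{proof}

\section{The Kirillov model}\label{SecKir}

\subsection{Proof of the Parseval formula}\label{SubPars}
Call a continuous function on $S$ \emph{admissible} if it decays faster than every power of $|x|$ on each set $\{\delta\le|\det x|\le\delta^{-1}\}$. We construct $W$ by induction on $n$, and prove the formula $Wf(b)=\Omega(\pi(b)f)$ for all admissible $f\in L^2(H)$. For $n=1$, $W$ is the identity.

For $y\in S^{n-1}$, $t\in\R^\times$ and a row $\zeta\in D^{n-1}$ put
$$\tilde f(y;t,\zeta):=\eps_D(\det y)\int_{D^{n-1}}f\big(\diag(y,t)\cdot u_{n-1}(r)\big)\,\psi_D(\zeta r)\,dr.$$
The matrix $x=\diag(y,t)\cdot u_{n-1}(r)$ has determinant $t\det y$ and contains the blocks $y$ and $yr$. So for admissible $f$ the integral converges absolutely, and $\tilde f(\,\cdot\,;t,\zeta)$ is admissible on $S^{n-1}$. Also $dx=|\det y|^2dy\,dt\,dr$. By the Plancherel theorem in $r$, the map $f\mapsto\tilde f$ extends to a unitary operator onto $L^2(dy\,dt\,d\zeta)$.

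Let $\Omega'$ and $\pi'$ be the objects attached to $n-1$, and let $e=(0,\dots,0,1)$. By Fubini's theorem,
$$\Omega f(\diag(a',t))=\Omega'(\tilde f(\,\cdot\,;t,e))(a').$$
Let $b=b'\kappa_{n-1}(\zeta)\in B$. Substituting $br$ for $r$ and using \eqref{eq:comm}, we get
$$\widetilde{\pi(b)f}(y;t,e)=|\nu(b)|^{n/2}\tilde f(y\cdot b;t,\zeta).$$
Therefore
$$\Omega(\pi(b)f)(\diag(a',t))=|\nu(b)|^{1/2}\;\Omega'\Big(\pi'(b')\,\pi'(\kappa_{n-1}(\zeta))\,\tilde f(\,\cdot\,;t,\zeta)\Big)(a').$$
The right side is obtained from $f$ by four unitary operators in succession:
\begin{itemize}
\item the map $f\mapsto\tilde f$;
\item the operator $\pi'(\kappa_{n-1}(\zeta))$, applied for each $(t,\zeta)$;
\item the operator $W$ for $n-1$, applied for each $(t,\zeta)$;
\item multiplication by $|\nu(b)|^{1/2}$, which accounts for $db=|\nu(b)|^{-1}db'\,d\zeta$.
\end{itemize}
Their composition is $W$. The intertwining property is clear on $\Sc(H)$ and extends by continuity.\qed

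\subsection{Proof of Proposition \ref{Proj}}\label{SubProj}
Write $v=\prod v_j$. For $f\in\cR$ define
$$\Pi_jf:=\int_{D^j}\pi(u_j(r))\Big(\int_{D^j}v_j(\zeta)\,\psi_D(\zeta r)\,\pi(\kappa_j(\zeta))^{-1}f\,d\zeta\Big)dr.$$
The inner integral is the Fourier transform of a smooth compactly supported $\cR$-valued function, so it decays rapidly in $r$. The operators $\pi(u_j(r))$ grow polynomially on $\cR$. Hence the outer integral converges in $\cR$.

Let $b=b'\kappa_j(\zeta^0)\in B_j$. By \eqref{eq:comm} and Corollary \ref{Ext},
$$\Omega\,\pi(b)\pi(u_j(r))=\psi_D(-\zeta^0r)\,\Omega\,\pi(b).$$
Fourier inversion then gives
$$W(\Pi_jf)(b)=\iint v_j(\zeta)\,\psi_D((\zeta-\zeta^0)r)\,Wf(b\,\kappa_j(\zeta)^{-1})\,d\zeta\,dr=v_j(\zeta^0)\,Wf(b').$$
Applying this for $j=n-1,\dots,1$ we obtain $W(\Pi_{n-1}\cdots\Pi_1f)=v\otimes\Omega f$. Thus $L_v\Omega f=\Pi_{n-1}\cdots\Pi_1f\in\cR$.\qed

\subsection{Proof of Proposition \ref{Reg}}\label{SubReg}
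Let $\cI\subset\cU(\g)$ be the right ideal generated by the elements $T+d\chi(T)$ with $T\in\n$. Then $\Omega\circ\pi(\cI)=0$ on $\cV$. The following lemma is known (see \cite{Kos,Jac10,Kem}); we include the short proof.

\begin{lemma}\label{Alg}
$\cU(\g)=\cI+\cU(\bb)\cZ(\g)$.
\end{lemma}
\begin{proof}
After complexification everything is a product of two copies of $\gl_n$, so we treat one copy. There $\cI$ is generated by the elements $E_{ij}-c_{ij}$ with $i<j$, where $c_{ij}\ne0$ exactly when $j=i+1$.

Filter $\cU(\gl_n)$ by giving $E_{ij}$ degree $1+i-j$. By the Poincar\'e--Birkhoff--Witt theorem, the induced filtration of $\cU(\gl_n)/\cI$ vanishes in negative degrees. Its associated graded is the ring of polynomials on the space of matrices $M$ with $M_{ij}=c_{ij}$ for $i<j$. The standard generators of the centre have as symbols the coefficients of $\det(u+M)$.

Let $m_j(u)$ be the upper left $j\times j$ minor of $u+M$, which is monic of degree $j$. Expansion along the last row gives
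$$\det(u+M)=u\,m_{n-1}(u)+\sum_{j=1}^n\gamma_jM_{nj}\,m_{j-1}(u)$$
with non-zero constants $\gamma_j$. So the $M_{nj}$ are polynomials in the entries of the first $n-1$ rows and the coefficients of $\det(u+M)$. The symbols of $\bb$ and of the centre therefore generate the graded ring. The lemma follows by induction on the degree.
\end{proof}

Now fix $T\in\cU(\g)$. The elements $\Ad(b)T$ span a finite-dimensional space. By the lemma,
$$\Ad(b)T\equiv\sum_lc_l(b)R_lz_l\pmod\cI,$$
where the sum is finite, $c_l\in C^\infty(B)$, $R_l\in\cU(\bb)$ and $z_l\in\cZ(\g)$. For $f\in C_c^\infty(S)$ we get
$$W(\pi(T)f)(b)=\sum_lc_l(b)\,\Omega\big(\pi(R_l)\pi(b)\pi(z_l)f\big)=\sum_l\big(P_l\,W(\pi(z_l)f)\big)(b),$$
where the $P_l$ are scalar differential operators on $B$ that do not depend on $f$. Hence
$$\langle L_vF,\pi(T)f\rangle=\sum_l\langle L_{P_l^*v}F,\pi(z_l)f\rangle.$$
By hypothesis this is bounded by a multiple of $\|f\|$. By \S\ref{SubSmooth}, $L_vF\in\cV$.\qed

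\section{Proof of the Key Lemma}\label{SecKey}

\subsection{The Capelli identity}
Identify $H\otimes\C$ with the space of complex matrices, and put $Y=\det(\partial/\partial x_{ij})$. The two factors of $\g_\C=\gl_n\oplus\gl_n$ act by left and right multiplication. For integers $u$ put
$$C(u):=\Delta_n^{1-u}\circ Y\circ\Delta_n^u.$$
By the Capelli identity \cite{HU}, $C(u)$ is a monic polynomial of degree $n$ in $u$, and its coefficients generate the image under $\pi$ of the centre of either factor. So they generate $\pi(\cZ(\g))$. From the definition,
$$\Delta_n^kY^k=C(1-k)\cdots C(-1)C(0),\qquad|\Delta_n|^{-s}C(u)|\Delta_n|^s=C(u+s).$$

Put $r=\log|\det x|$, $S_1=\{|\det x|=1\}$, $G_1=\{|\nu|=1\}$ and $\cE=L^2(S_1)$. Polar coordinates identify $L^2(H)$ with $L^2(\R,\cE)$. The positive scalars act by translations in $r$, and $G_1$ acts unitarily on $\cE$.

Thus $C(u)$ is a polynomial in $u$ and $\partial_r$ with coefficients in the image of $\cZ(\g_1)$. By the second identity above, it depends only on $u+\partial_r$. So $C(u)=q(u+\partial_r)$, where $q$ is monic of degree $n$ with coefficients in the image of $\cZ(\g_1)$. For even $k$ we obtain
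\begin{equation}\label{eq:ODE}
e^{kr}Y^kg=P(\partial_r)g,\qquad P(s):=\prod_{l=0}^{k-1}q(s-l).
\end{equation}

\subsection{Reduction to one variable}
Decompose $\cE=\int\cE_\lambda\,d\mu(\lambda)$ as in \S\ref{SubSmooth}. On $\cE_\lambda$ the polynomial $q$ has scalar coefficients, say $q(s)=\prod_{j=1}^n(s-\lambda_j)$.

The identity \eqref{eq:ODE} holds when tested against $\phi\otimes e$ with $\phi\in C_c^\infty(\R)$ and $e\in C_c^\infty(S_1)$. By density it holds for all smooth vectors $e$. These are stable under bounded functions of $\lambda$. Hence, for almost every $\lambda$, it holds as an identity of $\cE_\lambda$-valued distributions on $\R$. For almost every $\lambda$ we also have $e^{\sigma r}g_\lambda\in L^2$ for all $\sigma\ge-1/4$.

Put $Q(t)=\prod_j(1+|it-\lambda_j|)$. We claim that for every even $k\geq 2$
\begin{equation}\label{eq:est}
\|Q^{k/2}\hat g_\lambda\|\le C_{n,k}\,M_\lambda,\qquad M_\lambda:=\|e^{kr}g_\lambda\|+\|(Y^kg)_\lambda\|,
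\end{equation}
with a constant that does not depend on $\lambda$.

The claim implies the Key Lemma. Indeed, $\int M_\lambda^2\,d\mu<\infty$ by hypothesis. The coefficients of $C(u)$ act on $\hat g_\lambda(t)$ by the coefficients of $q(u+it)$, and these are $O(Q(t))$.

\subsection{Proof of the estimate}
Fix $\lambda$ and write $g$ for $g_\lambda$. Implied constants depend only on $n$ and $k$. The weight $Q$ satisfies $Q(t+t')\le(1+|t'|)^nQ(t)$. Put
$$\|u\|_{\sigma,\theta}:=\|Q^\theta\,\widehat{e^{\sigma r}u}\|.$$
By Lemma \ref{Conv}, the value of this norm at a convex combination of two points $(\sigma,\theta)$ is bounded by a constant times the sum of its values at those points.

Let $h=P(\partial_r)g$. For $\sigma\ge-1/4$ the Fourier transform of $e^{\sigma r}h$ is $P(it-\sigma)\widehat{e^{\sigma r}g}(t)$, and
$$P(it-\sigma)=\prod_{j,l}(it-\sigma-l-\lambda_j).$$
This is $O(Q(t)^k)$ for $|\sigma|\le k$. Together with \eqref{eq:ODE}, it gives
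$$\|h\|_{-k,0}\lesssim M_\lambda,\qquad\|h\|_{k,-k}\lesssim M_\lambda.$$
By convexity,
$$\|h\|_{\sigma,-(\sigma+k)/2}\lesssim M_\lambda\qquad\text{for }|\sigma|\le1/4.$$

Call $\sigma$ \emph{good} if its distance from each of the $nk$ numbers $-l-\operatorname{Re}\lambda_j$ is at least $1/(10nk)$. The other values of $\sigma$ form a set of measure at most $1/5$. So there are good values $\sigma_0\in(-1/4,0)$ and $\sigma_1\in(0,1/4)$. For these, each factor of $P(it-\sigma_i)$ is comparable to the corresponding $1+|it-\lambda_j|$, so that $|P(it-\sigma_i)|\gtrsim Q(t)^k$. Hence
$$\|g\|_{\sigma_i,(k-\sigma_i)/2}\lesssim M_\lambda\qquad(i=0,1).$$
The point $(0,k/2)$ lies on the segment between these two points. A second application of Lemma \ref{Conv} gives $\|g\|_{0,k/2}\lesssim M_\lambda$, which is \eqref{eq:est}.\qed

\section{Compactly supported functions}\label{SecCpt}

In this section $D=\R\oplus\R$ unless stated otherwise. So $S=\GL_n(\R)$ and $N=N_0\times N_0$, where $N_0$ is the real upper unitriangular group. The orbits are the sets $N_0^txN_0$.

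Call a matrix \emph{standard} if it has the form $\diag(c_1w_{m_1},\dots,c_lw_{m_l})$ with $c_j\in\R^\times$. Every relevant orbit in $S$ contains a standard matrix; see \cite[\S3]{Jac03} or \cite[\S5]{AG13}. For $R\ge1$ put
$$\Sigma_R:=\{x\in S\mid |\Delta_i(x)|\le R\text{ for all }i,\ |\Delta_n(x)|\ge R^{-1}\}.$$

\subsection{Relevant orbits with bounded invariants}
For a permutation matrix $w$, with $we_i=e_{w(i)}$, let $\Gamma_w\subset\R^n$ be the convex cone generated by the vectors $e_j-e_i$ with $i<j$ and $w(i)<w(j)$. The next lemma is proved by the rank one reduction of Gindikin and Karpelevich. For a $p$-adic counterpart see \cite{DR}.

\begin{lemma}\label{Cone}
If $t\in A$ and $\log|t|\in\Gamma_w$, then $N_0^twtN_0$ meets the orthogonal group $O(n)$.
\end{lemma}
\begin{proof}
We use descending induction on the length of $w$. If $w=w_n$ then $\Gamma_w=0$ and $wt\in O(n)$.

Otherwise choose $i$ with $w(i)<w(i+1)$. Let $s$ be the transposition $(i,i+1)$ and put $w'=ws$. Then $w'$ is longer than $w$, and $\Gamma_w=s\Gamma_{w'}+\R_{\ge0}(e_{i+1}-e_i)$. So $t=(st's)d$, where $\log|t'|\in\Gamma_{w'}$ and $d$ is diagonal with entries $c,c^{-1}$ in positions $i,i+1$ and $1$ elsewhere, for some $0<c\le1$.

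By induction there is $k'=u^-w't'u\in O(n)$ with $u^-\in N_0^t$ and $u\in N_0$. Let $N_\alpha$ be the root subgroup in position $(i,i+1)$. Since $w'(i)>w'(i+1)$, we have $w't'N_\alpha\subset N_0^tw't'$. So we may assume that $u_{i,i+1}=0$.

Let $k\in O(n)$ be the matrix
$$\begin{pmatrix}\sqrt{1-c^2}&c\\ c&-\sqrt{1-c^2}\end{pmatrix}$$
placed in positions $i,i+1$. Then $k\in N_\alpha sdN_\alpha$ and $k^{-1}uk\in N_0$. Hence
$$k'k\in N_0^tw't'N_\alpha sdN_0=N_0^tw't'sdN_0=N_0^twtN_0.\qedhere$$
\end{proof}

\begin{cor}\label{Bdd}
For every $R$ there is a compact subset of $S$ that meets the orbit of every standard matrix in $\Sigma_R$.
\end{cor}
\begin{proof}
Write the standard matrix as $wz$, with $w=\diag(w_{m_j})$ and $z$ scalar on each block. Put $n_j=m_1+\dots+m_j$. Let $z_0$ be the positive matrix, scalar on each block, with $\Delta_{n_j}(z_0)=R$ for $j<l$ and $\det z_0=|\det z|$. It lies in a compact subset of $A$ that depends only on $R$.

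Put $t=zz_0^{-1}$, and let $\bar e_j$ be the average of the $e_i$ over the $j$-th block. Then
$$\log|t|=\sum_{j<l}\big(-\log|\Delta_{n_j}(t)|\big)(\bar e_{j+1}-\bar e_j).$$
The coefficients are non-negative, and $\bar e_{j+1}-\bar e_j\in\Gamma_w$. By Lemma \ref{Cone}, the orbit $N_0^twzN_0=N_0^twtN_0z_0$ meets $O(n)z_0$.
\end{proof}

\begin{lemma}\label{Push}
Let $K\subset S$ be open, semi-algebraic and relatively compact. Then $\Omega(\Sc(K\cdot N))\subset\Omega(C_c^\infty(S))$.
\end{lemma}
\begin{proof}
By Property \ref{Nash}(iii), every $f\in\Sc(K\cdot N)$ has the form $f(x)=\int_N\phi(x\cdot u^{-1},u)\,du$ with $\phi\in\Sc(K\times N)$. A change of variables gives $\Omega f=\Omega f'$, where $f'(x)=\int_N\phi(x,u)\chi(u)\,du$. Finally $f'\in\Sc(K)\subset C_c^\infty(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}[Proof of (i)]
A function of bounded support satisfies the stated conditions if and only if it lies in $\cK_S$. The integrals of compactly supported functions have bounded support, because the $\Delta_i$ are $N$-invariant. By Theorem \ref{A}, it remains to show the following: if $f\in\Sc(S)$ and $\Omega f$ has bounded support, then $\Omega f\in\Omega(C_c^\infty(S))$.

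List the Bruhat cells $N_0^twAN_0$ as $C_1,\dots,C_{n!}$, in order of increasing length of $w$. The set $M_j=C_1\cup\dots\cup C_j$ is Zariski open, and $C_j$ is Zariski closed in it. We prove the assertion for $f\in\Sc(M_j)$ by induction on $j$, starting from $M_0=\emptyset$.

Multiplying $f$ by a compactly supported smooth function of $(\Delta_1,\dots,\Delta_n)\in\R^{n-1}\times\R^\times$, we may assume that $f$ is supported in some $\Sigma_R$, without changing $\Omega f$.

Let $Z_j\subset C_j$ be the union of the orbits of the standard matrices in $C_j$. The $A$-component is a regular function on the cell, so $Z_j$ is Zariski closed in $C_j$. By Corollary \ref{Bdd}, there is a set $K$ as in Lemma \ref{Push} with $Z_j\cap\Sigma_R\subset K\cdot N$. Thus $M_j$ is covered by the three open sets
$$M_j\cap(K\cdot N),\qquad M_j-Z_j,\qquad M_j-\Sigma_R.$$
By Property \ref{Nash}(ii), $f=f_1+f_2$ with $f_1\in\Sc(K\cdot N)$ and $f_2\in\Sc(M_j-Z_j)$. The third term of the partition is zero, since $f$ is supported in $\Sigma_R$.

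By Lemma \ref{Push}, $\Omega f_1\in\Omega(C_c^\infty(S))$. In particular $\Omega f_2=\Omega f-\Omega f_1$ has bounded support. The set $C_j-Z_j$ is Zariski closed in $M_j-Z_j$ and has no relevant points. By Theorem \ref{Irrel}, $\Omega f_2\in\Omega(\Sc(M_{j-1}))$. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
The function $\Omega_\C\Psi$ has bounded support, and it lies in $\cK_S$ by Theorem \ref{A}. Apply (i).
\end{proof}

\begin{proof}[Proof of (iii)]
Let $a^{(k)}=\diag(k^{-1},k,1,\dots,1)$ for $k\ge1$. Choose $F_k\in C_c^\infty(A)$ with disjoint supports contained in $\Sigma_2$, such that $F_k(a^{(k)})\ne0$. Since $A\times N\to S$ is an open embedding, each $F_k$ lies in $\Omega(\Sc(S))=\cK_S$.

For sufficiently small $\delta_k>0$, the series $F=\sum\delta_kF_k$ converges in $\cK_S$. Its sum has bounded support. By (i), $F=\Omega_{\R\oplus\R}\Phi$ for some $\Phi\in C_c^\infty(\GL_n(\R))$.

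Suppose that $\Psi\in C_c^\infty(S^n(\C))$ matches $\Phi$. Then the support of $\Psi$ meets the $N(\C)$-orbit of every $a^{(k)}$. So it contains positive definite matrices $x^{(k)}$ with $x^{(k)}_{11}=1/k$. A limit point of these is invertible and positive semi-definite, and has $x_{11}=0$. This is impossible.
\end{proof}

\appendix

\section{Two inequalities}\label{App}

\subsection{Convexity of weighted norms}
Let $Q>0$ satisfy $Q(t+t')\le(1+|t'|)^nQ(t)$. Let $u$ be a distribution on $\R$ with values in a Hilbert space. If $e^{\sigma r}u$ lies in some Sobolev space $H^{-m}(\R)$, we say that $\|u\|_{\sigma,\theta}:=\|Q^\theta\widehat{e^{\sigma r}u}\|\in[0,\infty]$ is \emph{defined}.

\begin{lemma}\label{Conv}
Let $(\sigma,\theta)$ be a convex combination of two points $(\sigma_0,\theta_0)$ and $(\sigma_1,\theta_1)$ of $[-k,k]^2$. If the three norms are defined, then
$$\|u\|_{\sigma,\theta}\le C_{n,k}\big(\|u\|_{\sigma_0,\theta_0}+\|u\|_{\sigma_1,\theta_1}\big).$$
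\end{lemma}
\begin{proof}
Put $\mathcal Gu(\rho,t)=\int u(r)e^{-(r-\rho)^2-itr}dr$ and
$$I(\sigma,\theta)=\iint e^{2\sigma\rho}Q(t)^{2\theta}|\mathcal Gu(\rho,t)|^2\,d\rho\,dt.$$
By H\"older's inequality, $I$ is logarithmically convex. Completing the square gives
$$e^{\sigma\rho}\mathcal Gu(\rho,t)=e^{\sigma^2/4}\,\mathcal G(e^{\sigma r}u)(\rho-\sigma/2,t).$$
By the Plancherel theorem in $\rho$,
$$I(\sigma,\theta)=\mathrm{const}\cdot e^{\sigma^2/2}\int\big(Q^{2\theta}*e^{-t^2/2}\big)\,|\widehat{e^{\sigma r}u}|^2\,dt.$$
By the assumption on $Q$, the convolution is comparable to $Q^{2\theta}$, with constants that depend only on $n$ and $k$. So $I(\sigma,\theta)$ is comparable to $\|u\|_{\sigma,\theta}^2$.
\end{proof}

\subsection{Decay of smooth vectors}\label{AppDecay}

\begin{lemma}\label{Poly}
Let $I=[0,1]^d$ and $k\ge1$. There is $C$ such that, for every polynomial $p$ of degree at most $2$ and every $\phi\in C^\infty(I)$,
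$$(\sup_I|p|)^k\,\|\phi\|\le C\big(\|(1+|p|)^{2k}\phi\|+\|\nabla^{4k}\phi\|\big).$$
\end{lemma}
\begin{proof}
We may assume that $R=\sup_I|p|\ge1$. Divide $I$ into cubes of side $\delta=\lceil R^{1/4}\rceil^{-1}$, and let $I'$ be one of them. Rescale $I'$ to unit size and use the equivalence of norms on quadratic polynomials. This gives $\sup_{I'}|p|\gtrsim\delta^2R$. It also gives a subcube $I''\subset I'$, of side comparable to $\delta$, on which $|p|\gtrsim\delta^2R\gtrsim R^{1/2}$.

Approximating $\phi$ on $I'$ by a polynomial of degree less than $4k$, by the Poincar\'e inequality, we get
$$\|\phi\|_{L^2(I')}\lesssim\|\phi\|_{L^2(I'')}+\delta^{4k}\|\nabla^{4k}\phi\|_{L^2(I')}
\lesssim R^{-k}\big(\|p^{2k}\phi\|_{L^2(I')}+\|\nabla^{4k}\phi\|_{L^2(I')}\big).$$
Square and sum over $I'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Decay}]
For $r\in D^{n-1}\cong\R^{2n-2}$ put $h(r)=\left(\begin{smallmatrix}1&0\\ r&1_{n-1}\end{smallmatrix}\right)\in G$. Then $p_x(r):=\Delta_1(x\cdot h(r))$ is a polynomial of degree at most $2$ in $r$. The linear map $x\mapsto p_x$ is injective, so $\sup_I|p_x|$ is comparable to $|x|$.

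For $x\in S$, apply Lemma \ref{Poly} to $p_x$ and $\phi(r)=g(x\cdot h(r))$. Square the result and integrate over $x$. The maps $x\mapsto x\cdot h(r)$ with $r\in I$ preserve the measure and change $|x|$ by bounded factors. Hence
$$\||x|^kg\|\lesssim\|(1+|\Delta_1|)^{2k}g\|+\sum_T\|\pi(T)g\|<\infty,$$
where $T$ runs over a finite subset of $\cU(\g)$.

It remains to treat the derivatives of $g$. Let $T\in\cU(\g)$, and let $\omega\subset G$ be a small coordinate ball around $1$. For $m$ large, the Sobolev and interpolation inequalities give
$$|T\phi(1)|^2\le C\|\phi\|_{L^2(\omega)}\|\phi\|_{H^m(\omega)}\qquad(\phi\in C^\infty(G)).$$
Apply this to $\phi(h)=\pi(h)g(x)$, multiply by $|x|^{2k}$ and integrate over $x$. By the Cauchy--Schwarz inequality,
$$\||x|^k\pi(T)g\|^2\lesssim\||x|^{2k}g\|\sum_{T'}\|\pi(T')g\|<\infty,$$
again with a finite sum. So $g\in\cR$.
\end{proof}

\end{document}
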